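\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hspace{4mm}$\square$\medskip}
\title{On the largest commutative algebra containing a given matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schur, a commutative algebra of $n\times n$ matrices has dimension at most $\fl{n^2/4}+1$. We determine, for every matrix over every field, the maximum dimension of a commutative algebra which contains it. For a nilpotent matrix $J$ this is $\sum_j(\fl{n_j^2/4}+1)$, where $(n_1,n_2,\ldots)$ is the Weyr characteristic of $J^2$. The upper bound holds for all commutative Artinian local rings. We also solve the same problem in the symplectic Lie algebras, and we find the maximum dimension of a space of commuting nilpotent matrices with a given generic Jordan form and the maximum order of an abelian group of automorphisms of a finite abelian $p$-group.

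\smallskip\noindent{\em Keywords:} commuting matrices, Schur's theorem, centralizer, Jordan form.
\end{abstract}

\section{Introduction}
Let $K$ be a field and let $M(n,K)$ be the algebra of the $n\times n$ matrices over $K$. Subalgebras of associative algebras contain the identity, and $\ell$ denotes the length of a module. For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_k>0)$ we denote by $f_j$ the number of parts equal to $j$ and by $c_j$ the number of parts which are at least $j$. We set $s(0)=0$ and $s(m)=\fl{m^2/4}+1$ for $m>0$.

The following result was proved by Schur (\cite{Sch}, 1905) for the complex field and by Jacobson (\cite{Jac}, 1944) in general.

\begin{theorem}\label{schur}
The maximum dimension of a commutative subalgebra of $M(n,K)$ is $s(n)$.
\end{theorem}

Malcev (\cite{Mal}, 1945) solved the analogous problem for the complex simple Lie algebras. Cowsik (\cite{Cow}, 1993) gave a version of the bound for Artinian rings with a faithful module of length $n$.

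For $n\geq4$ the algebras of dimension $s(n)$ contain only very special matrices. This leads to the following problem: {\em given $B\in M(n,K)$, how large can a commutative subalgebra containing $B$ be?} Equivalently, one asks for the form of Theorem \ref{schur} in the centralizer of $B$.

A matrix is $r$-regular if it has at most $r$ nontrivial invariant factors, that is, if its eigenspaces over the algebraic closure have dimension at most $r$. For a $1$-regular matrix the answer is $n$. O'Meara and Vinsonhaler (\cite{OV}, 2006) proved the following sharp bound.

\begin{theorem}\label{ov}
A commutative subalgebra of $M(n,\mathbb C)$ which contains a $2$-regular matrix has dimension at most $5n/4$.
\end{theorem}

Gustafson (\cite{Gus}, 1976) asked for a sharper form of Schur's inequality involving the index of nilpotency of the radical. Shchastnyi \cite{Shc} has recently given the following answer, together with the cases of equality.

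\begin{theorem}\label{shc}
If the radical of a commutative subalgebra of $M(n,K)$ has index of nilpotency $d\geq2$, then the subalgebra has dimension at most $n+\fl{(n-d)^2/4}$, and this bound is sharp.
\end{theorem}

These results settle the problem only for special Jordan forms, such as $(2^a,1^b)$, $(2a,2a)$ and $(d,1^{n-d})$. As far as we know it has remained open in general, and our purpose is to solve it. For a partition $\lambda$ we set
$$n_j=c_{2j-1}+c_{2j},\qquad S(\lambda)=\sum_{j\geq1}s(n_j).$$
If $J$ is nilpotent with Jordan blocks of orders $\lambda_1,\ldots,\lambda_k$, then $n_j=\rank J^{2j-2}-\rank J^{2j}$. For any $B\in M(n,K)$ and any monic irreducible factor $\varphi$ of its characteristic polynomial, let $\lambda(\varphi)$ be the partition formed by the exponents of $\varphi$ in the elementary divisors of $B$.

\begin{theorem}\label{main}
The maximum dimension of a commutative subalgebra of $M(n,K)$ containing $B$ is $\ \sum_\varphi \deg\varphi\cdot S(\lambda(\varphi))$. In particular it is $S(\lambda)$ if $B$ is nilpotent with partition $\lambda$.
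\end{theorem}

\noindent{\bf Examples}\quad We have $S(1^n)=s(n)$ and $S((n))=n$. If $\lambda=(5,3,3,2,1)$ then $(n_1,n_2,n_3)=(9,4,1)$ and $S(\lambda)=21+5+1=27$. For ten Jordan blocks of order ten the maximum is $505$, while Theorems \ref{schur} and \ref{shc} give the bounds $2501$ and $2125$.
\medskip

The upper bound does not need a ground field. Let $(R,\fm)$ be a commutative local ring, let $E\neq0$ be an $R$-module of finite length and let $t\in\fm$. The lengths $\ell(t^{j-1}E/t^jE)$ do not increase with $j$, so they are the numbers $c_j$ of a partition. We call it the partition of $t$ on $E$.

\begin{theorem}\label{artin}
Let $(R,\fm)$ be a commutative Artinian local ring and let $E$ be a faithful $R$-module of finite length. If some $t\in\fm$ has partition $\lambda$ on $E$, then $\ell(R)\leq S(\lambda)$.
\end{theorem}

If $K$ is infinite, a linear space $U$ of nilpotent matrices has an element at which the ranks of all the powers are maximum. Its partition $\lambda$ is the generic partition of $U$. Gerstenhaber (\cite{Ger}, 1962) proved that $\dim U\leq(n^2-\sum c_j^2)/2$. For commuting matrices we obtain the following result.

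\begin{theorem}\label{generic}
If $K$ is infinite, the maximum dimension of a linear space of commuting nilpotent matrices with generic partition $\lambda$ is $\ S(\lambda)-1-\fl{f_1^2/4}$.
\end{theorem}

If $\lambda$ is the partition of a nilpotent element of a symplectic Lie algebra, the numbers $n_j$ are even and we set $h_j=n_j/2$. For $J=0$ the next statement is Malcev's theorem in type $C$.

\begin{theorem}\label{symp}
Let $V$ be a symplectic space over an algebraically closed field of characteristic different from $2$, and let $J\in\fsp(V)$ be nilpotent with partition $\lambda$. The maximum dimension of an abelian Lie subalgebra of $\fsp(V)$ containing $J$ is
$$S'(\lambda)=\sum_{j\ {\rm odd}}\binom{h_j+1}{2}+\sum_{j\ {\rm even},\ h_j>0}\left(\binom{h_j}{2}+1\right).$$
\end{theorem}

In section 2 we construct algebras which attain the bound. In section 3 we replace a commutative ring by an algebra of leading terms, without changing the partition of the given element. In section 4 we bound the dimension of this algebra. Theorems \ref{main}--\ref{symp} are proved in sections 5 and 6. Section 7 contains the extension of Theorem \ref{ov} to all $r$ and the result on finite abelian groups.

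\section{The subalgebras $\cA_N$}
In this section $\cO$ is a discrete valuation ring with uniformizer $t$, and $E=\bigoplus_{i=1}^k\cO v_i$ with $\cO v_i\cong\cO/t^{\lambda_i}\cO$. We set
$$b(\lambda)=\lambda_1+\sum_{j\geq2}\fl{\lambda_j/2}+\sum_{i<j}\lambda_j,\qquad
\delta(\lambda)=\sum_{m\ {\rm odd}}\left(\binom{f_m}{2}-\fl{f_m^2/4}\right).$$
A {\em halving} of $\lambda$ is a choice of integers $\nu_i,\mu_i$ with $\nu_i+\mu_i=\lambda_i$ and $|\nu_i-\mu_i|\leq1$ for all $i$. A pair $i<j$ is {\em parallel} if $\lambda_i=\lambda_j$ is odd and $\nu_i=\nu_j$. To a halving we associate
$$N=\bigoplus_i\cO\,t^{\mu_i}v_i,\qquad
I_N=\{x\in\End_{\cO}(E)\mid xE\subseteq N,\ xN=0\},\qquad \cA_N=\cO\cdot1+I_N.$$
Since $I_N^2=0$, the algebra $\cA_N$ is commutative and local, with residue field $\cO/t\cO$. For $\lambda=(1^n)$ this is Schur's construction.

\begin{lemma}\label{length}
If the halving has $\pi$ parallel pairs, then
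$$\ell(\cA_N)=\ce{\lambda_1/2}+\sum_{i,j}\min(\nu_i,\mu_j)=b(\lambda)-\pi.$$
\end{lemma}
\pf The module $I_N\cong\Hom_{\cO}(E/N,N)$ has length $\sum_{i,j}\min(\nu_i,\mu_j)$. Moreover $t^a\in I_N$ iff $a\geq\nu_i$ and $a\geq\mu_i$ for all $i$, that is iff $a\geq\ce{\lambda_1/2}$. This gives the first equality.

We have $\min(\nu_j,\mu_j)=\fl{\lambda_j/2}$. For $i<j$ the sum $\min(\nu_i,\mu_j)+\min(\nu_j,\mu_i)$ is $\lambda_j-1$ if the pair is parallel and $\lambda_j$ otherwise. This is immediate if $\lambda_i=\lambda_j$, and it follows from $\fl{\lambda_i/2}\geq\ce{\lambda_j/2}$ if $\lambda_i>\lambda_j$. Adding these terms we get the second equality. \qed

We call a halving {\em balanced} if, for each odd $m$, the numbers $\nu_i$ with $\lambda_i=m$ take their two possible values alternately.

\begin{lemma}\label{balanced}
For a balanced halving, $\ \ell(\cA_N)=S(\lambda)=b(\lambda)-\delta(\lambda)$.
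\end{lemma}
\pf A balanced halving has $\delta(\lambda)$ parallel pairs. Let $\nu'_a$ be the number of the $i$ with $\nu_i\geq a$, and define $\mu'_a$ similarly. A part $\lambda_i\geq2a$ is counted in both numbers, and a part equal to $2a-1$ in exactly one. Hence $\nu'_a+\mu'_a=n_a$ and $|\nu'_a-\mu'_a|\leq1$, so that
$$\sum_{i,j}\min(\nu_i,\mu_j)=\sum_a\nu'_a\mu'_a=\sum_a\fl{n_a^2/4}.$$
Exactly $\ce{\lambda_1/2}$ of the numbers $n_a$ are nonzero, and Lemma \ref{length} gives the claim. \qed

\noindent{\bf Example}\quad For $\lambda=(5,3,3,2,1)$ we can take $\nu=(3,2,1,1,0)$ and $\mu=(2,1,2,1,1)$. Then $\ell(I_N)=4\cdot5+2\cdot2=24$, and $1,t,t^2$ bring the length to $27$.

\section{The algebra of the leading terms}
Let $J$ be a nilpotent endomorphism of a vector space $V$ over a field $\kappa$, and let $V=V_1\oplus\cdots\oplus V_k$, where $V_i$ is a cyclic $\kappa[J]$-module of dimension $\lambda_i$. We say that a subalgebra $G$ of $\End_\kappa(V)$ is {\em split of type $\lambda$} if it is commutative, contains $J$, and has the form
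$$G=D\oplus\bigoplus_{i\neq j}G_{ij},\qquad D\subseteq\bigoplus_i\End_\kappa(V_i),\qquad G_{ij}\subseteq\Hom_\kappa(V_j,V_i).$$

Let $R,\fm,E,t,\lambda$ be as in Theorem \ref{artin} and let $\kappa=R/\fm$. We will construct a split algebra of type $\lambda$ and of dimension $\ell(R)$. The use of leading terms in problems of this kind goes back to \cite{Mal}. Our filtration of $E$ is a module version of the ordering of a Jordan basis by layers. That ordering makes the centralizer block triangular (\cite{OV}, \cite{HW}) and a maximal nilpotent subalgebra of it triangular (\cite[section 3]{Bas}).

For $a\geq0$ let $E_a=\{v\in E\mid t^av\in t^{a+1}E\}=\ker t^a+tE$. Then
$$tE=E_0\subseteq E_1\subseteq\cdots\subseteq E_{\lambda_1}=E,$$
and $t^a$ induces an isomorphism $E/E_a\to t^aE/t^{a+1}E$. We refine this chain to a chain of submodules
$$E=L_1\supset L_2\supset\cdots\supset L_{k+1}=tE$$
with simple quotients, so that $E_a=L_{c_{a+1}+1}$. We choose $v_i\in L_i\setminus L_{i+1}$ and set
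$$\Delta=\{t^av_i\mid 1\leq i\leq k,\ 0\leq a<\lambda_i\}.$$
We fix real numbers $0<\varepsilon_1<\cdots<\varepsilon_k<1$ such that $1,\varepsilon_1,\ldots,\varepsilon_k$ are linearly independent over $\mathbb Q$, and we give $t^av_i$ the weight $a+\varepsilon_i$. For a real number $\gamma$, let $F^\gamma$ be the $R$-submodule generated by the elements of $\Delta$ of weight at least $\gamma$. We define $F^{>\gamma}$ in the same way with strict inequality.

\begin{lemma}\label{filt}
The module $F^\gamma/F^{>\gamma}$ is simple if $\gamma$ is the weight of an element of $\Delta$, and is zero otherwise. Moreover $F^a=t^aE$ for all integers $a\geq0$, and $t^{\lambda_i}v_i\in F^{\lambda_i+1}$.
\end{lemma}
\pf Multiplication by $t^a$ carries the chain $L_1\supset\cdots\supset L_{c_{a+1}+1}$ to a composition series of $t^aE/t^{a+1}E$. Its factors are generated by the elements $t^av_i$ with $i\leq c_{a+1}$, that is with $a<\lambda_i$. Joining these series we get a composition series of $E$ whose factors are generated by the elements of $\Delta$, in order of increasing weight. This proves the first two claims. Since $i>c_{\lambda_i+1}$ we have $v_i\in E_{\lambda_i}$, which proves the third. \qed

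Thus $V=\bigoplus_\gamma F^\gamma/F^{>\gamma}$ is a graded vector space over $\kappa$, and the classes of the elements of $\Delta$ form a basis of it. Let $V_i$ be spanned by the classes of $v_i,tv_i,\ldots,t^{\lambda_i-1}v_i$. By Lemma \ref{filt} we have $tF^\gamma\subseteq F^{\gamma+1}$, and the induced endomorphism $J$ of degree $1$ acts on $V_i$ as a Jordan block of order $\lambda_i$.

\begin{proposition}\label{lead}
There exists a split subalgebra $G\subseteq\End_\kappa(V)$ of type $\lambda$ such that:
\begin{itemize}
\item[i)] $\dim G=\ell(R)$;
\item[ii)] if $\fm\cdot\ker t\subseteq tE$, then $G_{ij}=0$ whenever $i\neq j$ and $\lambda_i=\lambda_j=1$.
\end{itemize}
\end{proposition}
\pf For a real number $d$ consider the ideals
$$R^d=\{x\in R\mid xF^\gamma\subseteq F^{\gamma+d}\mbox{ for all }\gamma\},\qquad R^{>d}=\bigcup_{d'>d}R^{d'}.$$
We have $R^d=R$ for $d\leq0$ and, since $E$ is faithful, $R^d=0$ for $d\geq\lambda_1$. Membership in $R^d$ can be tested on the finite set $\Delta$. Hence for each $x\neq0$ there is a greatest $d$ with $x\in R^d$, and it is a difference of two weights.

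Each $x\in R^d$ induces an endomorphism of $V$ of degree $d$, which is zero iff $x\in R^{>d}$. The map so defined is $R$-linear, hence its image $G^d$ is a $\kappa$-subspace of dimension $\ell(R^d/R^{>d})$. These maps respect products. Therefore $G=\bigoplus_{d\geq0}G^d$ is a commutative subalgebra of dimension $\ell(R)$, and it contains $J$.

The homogeneous elements of $\Hom_\kappa(V_j,V_i)$ have their degrees in $\varepsilon_i-\varepsilon_j+\Z$. For $i\neq j$ these cosets are different from each other and from $\Z$. Since $G$ is graded, it is split.

To prove ii), suppose that $i\neq j$, $\lambda_i=\lambda_j=1$ and $G_{ij}\neq0$. A nonzero element of $G_{ij}$ has degree $d=\varepsilon_i-\varepsilon_j$, so $d>0$. It is induced by some $x\in R^d$, which is nilpotent and hence belongs to $\fm$. Now $xv_j\notin F^{>\varepsilon_i}$, so $xv_j\notin tE$. As $v_j\in E_1=\ker t+tE$, this contradicts $\fm\cdot\ker t\subseteq tE$. \qed

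\section{The graph associated to a split algebra}
Let $G$ be split of type $\lambda$ and let $w_{ij}=\dim G_{ij}$. We associate to $G$ the complete graph on $\{1,\ldots,k\}$, in which the edge $\{i,j\}$ has the value $u_{ij}=w_{ij}+w_{ji}$. Consider the elements of $D$ which vanish on $V_1,\ldots,V_{j-1}$, and let $d_j$ be the dimension of the space of their restrictions to $V_j$. Then $d_1\leq\lambda_1$ and
\begin{equation}\label{sum}
\dim G=\sum_jd_j+\sum_{i<j}u_{ij}.
\end{equation}

The $\kappa[J]$-module $\Hom_{\kappa[J]}(V_j,V_i)$ is cyclic, also for $i=j$. Its submodules form a chain, and the submodule of dimension $w$ consists of the maps of rank at most $w$. Since $J\in G$, the space $G_{ij}$ is one of these submodules. Hence it contains a map $g_{ij}$ of rank $w_{ij}$.

\begin{lemma}\label{edges}
The vertices $j$ with $\lambda_j$ odd can be coloured with two colours so that, for all $i<j$:
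\begin{itemize}
\item[a)] $u_{ij}\leq\lambda_j$;
\item[b)] $u_{ij}\leq\lambda_j-1$ if $\lambda_i=\lambda_j$ is odd and $i,j$ have the same colour;
\item[c)] $d_j+u_{ij}\leq\lambda_j+\fl{\lambda_j/2}$.
\end{itemize}
The colours do not depend on the order in which blocks of equal dimension are numbered.
\end{lemma}
\pf Let $i\neq j$ and $l\neq j$, where $l=i$ is allowed. The two sides of $g_{ij}g_{jl}=g_{jl}g_{ij}$ have their images in $V_i$ and in $V_j$ respectively, so both are zero. Hence $g_{ij}$ vanishes on the image of $g_{jl}$, and
$$w_{ij}+w_{jl}\leq\lambda_j.$$
The case $l=i$ is a).

Let $\alpha_j=\max_{l\neq j}w_{jl}$, with $\alpha_1=0$ if $k=1$. Then $w_{ij}\leq\alpha_i$ and $w_{ij}\leq\lambda_j-\alpha_j$ for all $i\neq j$. If $\lambda_j$ is odd, we colour $j$ according as $\alpha_j<\lambda_j/2$ or $\alpha_j>\lambda_j/2$. In the situation of b), one of the two inequalities shows that both $w_{ij}$ and $w_{ji}$ are at most $(\lambda_j-1)/2$.

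Finally let $x\in D$ vanish on $V_1,\ldots,V_{j-1}$. Then $xg_{ji}=g_{ji}x=0$ and $g_{ij}x=xg_{ij}=0$. So the restriction of $x$ to $V_j$ has rank at most $\lambda_j-\max(w_{ij},w_{ji})$, and this number bounds $d_j$. Thus $d_j+u_{ij}\leq\lambda_j+\min(w_{ij},w_{ji})$, and c) follows from a). \qed

We will apply c) to the edges of a spanning tree, and a) or b) to the other edges.

\begin{proposition}\label{bound}
If $G$ is split of type $\lambda$, then $\dim G\leq S(\lambda)$. If moreover $\lambda_1\geq2$ and $G_{ij}=0$ whenever $i\neq j$ and $\lambda_i=\lambda_j=1$, then $\dim G\leq S(\lambda)-\fl{f_1^2/4}$.
\end{proposition}
\pf Let $C_m=\{j\mid\lambda_j=m\}$. For each $j\geq2$ we choose a vertex $\tau(j)<j$, as follows. If $m$ is odd and $C_m$ contains both colours, we number $C_m$ so that its first two vertices have different colours. For each $j\in C_m$ except the first, $\tau(j)$ is then the one of these two whose colour differs from that of $j$. In all the other cases $\tau(j)=j-1$. The edges $\{\tau(j),j\}$ form a spanning tree.

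Let $\pi$ be the number of the edges $i<j$ outside the tree for which $u_{ij}\leq\lambda_j-1$. By (\ref{sum}) and Lemma \ref{edges},
$$\dim G\leq\lambda_1+\sum_{j\geq2}\fl{\lambda_j/2}+\sum_{i<j}\lambda_j-\pi=b(\lambda)-\pi.$$
Let $m$ be odd and $f_m>0$. If $C_m$ contains both colours, at most $\fl{f_m^2/4}$ edges inside $C_m$ join different colours, and these include all the edges of the tree inside $C_m$. If $C_m$ contains only one colour, it contains $f_m-1\leq\fl{f_m^2/4}$ edges of the tree. In both cases b) shows that at least $\binom{f_m}{2}-\fl{f_m^2/4}$ edges inside $C_m$ are counted by $\pi$. Hence $\pi\geq\delta(\lambda)$, and the first claim follows from Lemma \ref{balanced}.

Under the further hypotheses we set instead $\tau(j)=1$ for all $j\in C_1$. Then all the $\binom{f_1}{2}$ edges inside $C_1$ lie outside the tree and have value $0$. Hence $\pi\geq\delta(\lambda)+\fl{f_1^2/4}$. \qed

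\section{The maximum dimension in $M(n,K)$}
{\bf Proof of Theorem \ref{artin}}\quad By Propositions \ref{lead} and \ref{bound} we have $\ell(R)=\dim G\leq S(\lambda)$. \qed

For rings which are not local we need the following identity, which is checked by separating the parities of $a$ and $b$:
\begin{equation}\label{super}
s(a+b)-s(a)-s(b)=\ce{ab/2}-1\qquad(a,b\geq1).
\end{equation}
In particular $s(a)+s(b)\leq s(a+b)$ for all $a,b\geq0$.

\begin{proposition}\label{dvr}
Let $\cO$ and $E$ be as in section 2. The maximum length over $\cO$ of a commutative $\cO$-subalgebra $R$ of $\End_{\cO}(E)$ is $S(\lambda)$.
\end{proposition}
\pf The value $S(\lambda)$ is attained by Lemma \ref{balanced}. Any $R$ is Artinian, so it is a product of local rings $R^{(i)}$, and $E$ is a direct sum of faithful $R^{(i)}$-modules $E^{(i)}$. Let $e_i$ be the degree of the residue field of $R^{(i)}$ over $\cO/t\cO$. Let $\lambda^{(i)}$ be the partition of $t$ on the $R^{(i)}$-module $E^{(i)}$. The length over $\cO$ of an $R^{(i)}$-module is $e_i$ times its length over $R^{(i)}$. Hence $n_j(\lambda)=\sum_ie_i\,n_j(\lambda^{(i)})$, and Theorem \ref{artin} and (\ref{super}) give
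\begin{equation}\label{chain}
\ell_{\cO}(R)\ \leq\ \sum_j\sum_ie_i\,s\big(n_j(\lambda^{(i)})\big)\ \leq\ \sum_js\big(n_j(\lambda)\big)=S(\lambda).
\end{equation}
This proves the claim. \qed

\noindent{\bf Proof of Theorem \ref{main}}\quad The projections onto the primary components of $B$ are polynomials in $B$. Hence a commutative subalgebra containing $B$ is the product of its restrictions to these components. The component of $\varphi$ is a module with partition $\lambda(\varphi)$ over $\cO=K[x]_{(\varphi)}$, where $x$ acts as $B$. On it, the commutative algebras containing $B$ are exactly the commutative $\cO$-algebras of $\cO$-endomorphisms. Their dimension over $K$ is $\deg\varphi$ times their length over $\cO$, and Proposition \ref{dvr} applies. \qed

\noindent{\bf Proof of Theorem \ref{generic}}\quad If $\lambda_1=1$, both the space and the stated number are zero. Let $\lambda_1\geq2$.

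\smallskip\noindent{\em $1^{st}$ step: the upper bound.}\ Let $U$ be such a space and let $J\in U$ have partition $\lambda$. Since $J$ has maximum rank in $U$, every $x\in U$ maps $\ker J$ into $JK^n$. This is a standard observation (see \cite{Fla}), and we recall the proof. Let $Jy_1,\ldots,Jy_r$ be a basis of $JK^n$, and suppose that $Jv=0$ and $xv\notin JK^n$. The vectors $(J+cx)y_1,\ldots,(J+cx)y_r,xv$ are independent for $c=0$, hence also for some $c\neq0$. Then $\rank(J+cx)>r$, a contradiction.

The algebra $R$ generated by $U$ is local with residue field $K$, and $U$ generates its maximal ideal $\fm$. Hence $\fm\cdot\ker J\subseteq JK^n$. Propositions \ref{lead} and \ref{bound} give
$$\dim U\leq\dim R-1\leq S(\lambda)-\fl{f_1^2/4}-1.$$

\noindent{\em $2^{nd}$ step: the construction.}\ Take a balanced halving and change it by setting $\nu_i=0$ whenever $\lambda_i=1$. It now has $\delta(\lambda)+\fl{f_1^2/4}$ parallel pairs. By Lemmas \ref{length} and \ref{balanced}, the maximal ideal $U=JK[J]+I_N$ of $\cA_N$ has the stated dimension. All the $\mu_i$ are positive, so $xK^n\subseteq JK^n$ for $x\in U$. Since $x$ commutes with $J$, we get $x^aK^n\subseteq J^aK^n$ for all $a$. Therefore $U$ has generic partition $\lambda$. \qed

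\section{The maximum dimension in $\fsp(V)$}
Let $K,V,J,\lambda$ be as in Theorem \ref{symp}, and let $(\ ,\ )$ be the symplectic form. If $x,y\in\fsp(V)$ commute, then $xy$ is self-adjoint. It follows that
\begin{equation}\label{alt}
(xv,yv)=-(v,xyv)=0\qquad\mbox{for all }v\in V.
\end{equation}

On $K[J]/(J^m)$ let $\beta$ be the bilinear form such that $\beta(J^i,J^j)$ is $(-1)^i$ if $i+j=m-1$ and $0$ otherwise. By the classification of the nilpotent orbits (\cite[section 1]{Jan}), $V$ is an orthogonal direct sum of $J$-stable subspaces $X_1,\ldots,X_u$, with block orders $m_1\geq\cdots\geq m_u$, of the following two kinds:
\begin{itemize}
\item if $m_a$ is even, $X_a=K[J]/(J^{m_a})$ with the form $\beta$;
\item if $m_a$ is odd, $X_a=K^2\otimes K[J]/(J^{m_a})$, with the product of the symplectic form of $K^2$ and $\beta$. The standard basis of $K^2$ gives $X_a=W_a\oplus W'_a$, where $W_a$ and $W'_a$ are isotropic Jordan blocks.
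\end{itemize}
We grade $V$ by giving $J^i$ the degree $2i+1-m_a$ in $X_a$. Then $J$ has degree $2$, and the form pairs the degrees $d$ and $-d$. We set
$$Y_a=X_{a+1}\oplus\cdots\oplus X_u,\qquad\rho_a=\ce{m_a/2},\qquad q_a=|\{a'>a\mid m_{a'}=m_a\}|,$$
$$(p_a,z_a)=\left\{\begin{array}{ll}
\big(\frac12\dim Y_a,\ \ce{\rho_a/2}\big)&\mbox{if $m_a$ is even},\\[1mm]
\big(\dim Y_a-q_a,\ m_a\big)&\mbox{if $m_a$ is odd}.
\end{array}\right.$$

\begin{lemma}\label{splow}
There is an abelian subalgebra of $\fsp(V)$ of dimension $S'(\lambda)$ containing $J$. Moreover $\ S'(\lambda)=\fl{\rho_1/2}+\sum_a(p_a+z_a)$.
\end{lemma}
\pf Let $N$ be spanned by the vectors of positive degree and by the vectors of degree $0$ of the spaces $W_a$. It is Lagrangian and $J$-stable. The Jordan blocks of $J$ on $N$ and on $V/N$ have the same orders $\nu_i$: one order $\rho_a$ for each even $m_a$, and two orders $\rho_a,\rho_a-1$ for each odd $m_a$. Exactly $h_j$ of them are at least $j$.

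Let $I$ be the space of the $x\in\fsp(V)$ which commute with $J$ and vanish on $N$. They map $V$ into $N$, so $I^2=0$. The map $x\mapsto(x\,\cdot\,,\cdot)$ identifies $I$ with the space of the symmetric forms $\psi$ on $V/N$ for which $J$ is skew. Two different blocks contribute $\min(\nu_i,\nu_l)$ parameters to $\psi$. A single block with generator $v$ contributes the values $\psi(v,J^jv)$ with $j$ even and $0\leq j<\nu_i$. The odd powers $J^j$ belong to $I$ for $j\geq\rho_1$ and are independent modulo $I$ for $j<\rho_1$. So $I$ and the odd powers of $J$ span an abelian subalgebra of dimension
\begin{equation}\label{spdim}
\sum_{i<l}\min(\nu_i,\nu_l)+\sum_i\ce{\nu_i/2}+\fl{\rho_1/2}.
\end{equation}
These three terms are $\sum_j\binom{h_j}{2}$, $\ \sum_{j\ {\rm odd}}h_j$, and the number of the even $j$ with $h_j>0$. Their sum is $S'(\lambda)$.

In the first two sums of (\ref{spdim}), the terms which involve one block of $X_a$ and one of $Y_a$ add up to $p_a$. Those which involve only blocks of $X_a$ add up to $z_a$. This gives the second claim. \qed

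For the upper bound we remove the summands $X_a$ one at a time, as is done with single rows in Mirzakhani's proof of Theorem \ref{schur} \cite{Mir}.

Let $H\subseteq{\rm Sp}(V)$ be the torus generated by the one-parameter group of the grading and by the groups $H_a$, for $m_a$ odd. Here $H_a$ acts with weight $1$ on $W_a$, weight $-1$ on $W'_a$, and trivially on the other summands. The torus $H$ normalizes the line $KJ$. Hence the abelian subalgebras of a given dimension which contain $J$ form a closed $H$-stable subset of a Grassmannian. By Borel's fixed point theorem (\cite[Theorem 10.4]{Bor}), a torus acting on a nonempty projective variety has a fixed point. So it is enough to bound the dimension of an $H$-stable abelian subalgebra $A$ containing $J$.

Let $A_a$ be the space of the elements of $A$ which vanish on $X_1,\ldots,X_{a-1}$. The restriction of $x\in A_a$ to $X_a$ has two components $x'\in\fsp(X_a)$ and $x''\in\Hom(X_a,Y_a)$, and both commute with $J$. We set
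$$P_a=\{x''\mid x\in A_a\},\qquad Z_a=\{x'\mid x\in A_a,\ x''=0\}.$$
These spaces are $H$-stable, and
\begin{equation}\label{peel}
\dim A=\sum_a(\dim P_a+\dim Z_a).
\end{equation}
If $x''=0$ then $x$ preserves $X_a$ and $Y_a$. In particular $Z_a$ is abelian. Let $\eta_a$ be the number of the odd $j<\rho_a$ such that $J^j|_{X_a}\in Z_a$, and let $\eta_{u+1}=0$.

\begin{lemma}\label{Z}
We have $\dim Z_a\leq z_a+\eta_a$.
\end{lemma}
\pf Write $m=m_a$ and $\rho=\rho_a$. If $m=2\rho$, the centralizer of $J$ in $\fsp(X_a)$ is spanned by the odd powers of $J$. Being graded, $Z_a$ is spanned by some of them. There are $\ce{\rho/2}$ odd exponents $j$ with $\rho\leq j<m$, and the claim follows.

If $m=2\rho-1$, the centralizer is spanned by the odd powers of $J$ and by the spaces $\mathfrak{sl}_2\otimes J^{2i}$, $0\leq i<\rho$. Let $T_i\otimes J^{2i}$ be the corresponding graded components of $Z_a$. Since $J^{2\rho-2}\neq0$ on $X_a$, we have $[T_i,T_{\rho-1-i}]=0$. A nonzero element of $\mathfrak{sl}_2$ has a centralizer of dimension $1$, so $\dim T_i+\dim T_{\rho-1-i}\leq3$. Hence $\sum_i\dim T_i\leq\rho+\fl{\rho/2}$. There are $\rho-1-\fl{\rho/2}$ odd exponents $j$ with $\rho\leq j<m$. Therefore $\dim Z_a\leq2\rho-1+\eta_a$. \qed

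\begin{lemma}\label{iso}
Let $Q\subseteq Y_a$ be an isotropic subspace consisting of vectors $x''v$ with $x\in A_a$ and $v\in X_a$. Then $\dim Q\leq\frac12\dim Y_a-\eta_{a+1}$.
\end{lemma}
\pf We may assume that $\eta=\eta_{a+1}>0$. Then for some $c\leq\rho_{a+1}-\eta$ there is $y\in A_{a+1}$ which preserves $X_{a+1}$ and $Y_{a+1}$ and acts as $J^c$ on $X_{a+1}$. Since $y$ vanishes on $X_a$, we have $yx''v=yxv=xyv=0$. So the projection of $Q$ to $X_{a+1}$ lies in the kernel of $J^c|_{X_{a+1}}$.

This kernel has dimension $c$ if $m_{a+1}$ is even and $2c$ if $m_{a+1}$ is odd. In both cases its dimension is at most $\frac12\dim X_{a+1}-\eta$. Finally $Q\cap Y_{a+1}$ is isotropic, so it has dimension at most $\frac12\dim Y_{a+1}$. \qed

\begin{lemma}\label{P}
We have $\dim P_a\leq p_a-\eta_{a+1}$.
\end{lemma}
\pf Let $m_a$ be even and let $v$ generate $X_a$. Then $P_a$ is isomorphic to $Q=\{x''v\mid x\in A_a\}$. For $x,y\in A_a$ the maps $x',y'$ are polynomials in $J$, so they commute. Applying (\ref{alt}) to $x,y$ and to $x',y'$ we get $(x''v,y''v)=0$. Hence Lemma \ref{iso} applies to $Q$.

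Now let $m=m_a=2\rho-1$ be odd, and let $v,v'$ be homogeneous generators of $W_a,W'_a$. An element $x\in A_a$ of weight $-1$ for $H_a$ maps $W_a$ to $Y_a$, maps $Y_a$ to $W'_a$, and vanishes on $W'_a$. For an element $y$ of weight $1$ the roles of $W_a$ and $W'_a$ are exchanged. Let $Q$ be the space of the vectors $xv$ and $Q'$ the space of the vectors $yv'$, for all such $x$ and $y$. Since $A_a$ is $H$-stable, $Q$ and $Q'$ are graded and $\dim P_a=\dim Q+\dim Q'$. Both are isotropic by (\ref{alt}), so Lemma \ref{iso} applies to both. It remains to prove that one of them has dimension at most $\frac12\dim Y_a-q_a$.

Write $Y_a=Y^{=}\oplus Y^{<}$, where $Y^{=}$ is the sum of the $q_a$ summands of block order $m$ and $Y^{<}$ is the sum of the others. We denote by $Q(d)$, $Y_a(d)$ the components of degree $d$. Isotropy gives $\dim Q(d)+\dim Q(-d)\leq\dim Y_a(d)$ for $d>0$. If $Q(0)\subseteq Y^{<}$, it also gives $\dim Q(0)\leq\frac12\dim Y_a(0)-q_a$, and the required bound holds for $Q$. The same argument applies to $Q'$.

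Suppose then that $xv\in Q(0)$ and $yv'\in Q'(0)$ both lie outside $Y^{<}$. These two vectors are killed by $J^\rho$ and not by $J^{\rho-1}$. So $x|_{W_a}$ and $y|_{W'_a}$ have rank $\rho$. Up to sign $x|_{Y_a}$ is the transpose of $x|_{W_a}$, hence $xY_a$ is the $J$-stable subspace of $W'_a$ of dimension $\rho$. The kernel of $y|_{W'_a}$ is the $J$-stable subspace of dimension $\rho-1$. Therefore $yx$ induces an endomorphism of rank $1$ on $Y_a$. But by (\ref{alt}) the form $(\cdot\,,yx\,\cdot)$ on $Y_a$ is alternating, so its rank is even. This contradiction ends the proof. \qed

\noindent{\bf Proof of Theorem \ref{symp}}\quad We insert Lemmas \ref{Z} and \ref{P} in (\ref{peel}). The terms $\eta_2,\ldots,\eta_u$ cancel, and $\eta_1\leq\fl{\rho_1/2}$. Hence
$$\dim A\leq\fl{\rho_1/2}+\sum_a(p_a+z_a).$$
By Lemma \ref{splow} this number is $S'(\lambda)$, and it is attained. \qed

\section{Other results on commutative algebras and abelian groups}
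Theorem \ref{main} extends Theorem \ref{ov} to all $r$ and to all fields.

\begin{corollary}\label{regular}
A commutative subalgebra of $M(n,K)$ which contains an $r$-regular matrix has dimension at most $\ \dfrac{r^2+1}{2r}\,n$. This bound is attained whenever $2r$ divides $n$.
\end{corollary}
\pf For each $\lambda(\varphi)$ we have $n_j\leq2r$. The function $m/4+1/m$ is increasing for $m\geq2$, and $s(1)=1$. Hence $s(n_j)\leq n_j(r^2+1)/(2r)$, and we add these inequalities. Equality holds for a nilpotent matrix with $r$ blocks of even order $n/r$. \qed

\begin{corollary}\label{minpol}
If a commutative subalgebra of $M(n,K)$ contains a matrix whose minimal polynomial has degree $d$, its dimension is at most $n+\fl{(n-d)^2/4}$.
\end{corollary}
\pf For every partition $\lambda$ we have
$$S(\lambda)=\sum_i\lambda_i+\sum_{n_j\geq2}\fl{(n_j-2)^2/4},\qquad\sum_{n_j\geq2}(n_j-2)\leq\sum_{i\geq2}\lambda_i.$$
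Since $d=\sum_\varphi\deg\varphi\cdot\lambda_1(\varphi)$, the claim follows from Theorem \ref{main} and from the inequality $\fl{a^2/4}+\fl{b^2/4}\leq\fl{(a+b)^2/4}$ for $a,b\geq0$. \qed

In characteristic $0$, polarization shows that a commutative radical with index of nilpotency $d$ contains an element with index of nilpotency $d$. In this case Corollary \ref{minpol} gives the inequality of Theorem \ref{shc}.

The largest abelian $p$-subgroups of the general linear groups over finite fields of odd characteristic $p$ were studied by Goozeff (\cite{Goo}, 1970). Since Theorem \ref{artin} needs no ground field, we can treat the automorphism group of any finite abelian $p$-group.

\begin{theorem}\label{groups}
Let $p$ be a prime and let $E=\bigoplus_i\Z/p^{\lambda_i}\Z$. The maximum order of an abelian $p$-subgroup of $\Aut(E)$ is $p^{S(\lambda)-1}$. The maximum order of an abelian subgroup is $(p-1)\,p^{S(\lambda)-1}$, except for $\lambda=(1,1)$ and $\lambda=(1,1,1)$, where it is $p^2-1$ and $p^3-1$ respectively.
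\end{theorem}
\pf Let $\cO=\Z_{(p)}$ and $S=S(\lambda)$. For a balanced halving the group of units of $\cA_N$ has order $(p-1)p^{S-1}$.

Conversely, an abelian subgroup lies in the group of units of the commutative subring $R$ which it generates. With the notation of Proposition \ref{dvr},
$$|R^\times|=p^{\ell_{\cO}(R)}\prod_i(1-p^{-e_i}),\qquad\ell_{\cO}(R)\leq S.$$
The largest power of $p$ dividing this number is at most $p^{S-1}$, which proves the first claim.

Suppose that $|R^\times|>(p-1)p^{S-1}$. Then $\ell_{\cO}(R)=S$ and all the $e_i$ are at least $2$. So equality holds in (\ref{chain}), and in particular $\sum_ie_i\,s(n_1(\lambda^{(i)}))=s(n_1(\lambda))$. Counted with multiplicity, the left side has at least two nonzero terms. Hence (\ref{super}) forces $n_1(\lambda)\leq3$. It follows that $R$ is local, $\lambda^{(1)}=(1)$, and $\lambda=(1^e)$ with $e\in\{2,3\}$. In these two cases $|R|\leq p^e$, and the field with $p^e$ elements gives the maximum $p^e-1$. \qed

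\noindent{\bf Example}\quad For $a\geq1$, the largest abelian subgroups of $\GL(k,\Z/p^{2a}\Z)$ have order $(p-1)\,p^{a(k^2+1)-1}$. Those of $\GL(k,\Z/p^{2a+1}\Z)$ have order $(p-1)\,p^{a(k^2+1)+\fl{k^2/4}}$.
\medskip

We have not classified the algebras which attain the maximum. We also do not know the analogue of Theorem \ref{symp} for the orthogonal and the exceptional Lie algebras.

\end{document}
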